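\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rup}[1]{\lceil #1 \rceil}
\newcommand{\rdown}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
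\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{theorem}

\title[Inversion of adjunction for quasi-$+$-regularity]
{A short proof of inversion of adjunction for quasi-$+$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of inversion of adjunction for quasi-$+$-regularity,
and remove the Cohen--Macaulay assumptions from its statement.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Inversion of adjunction allows one to study a scheme through a divisor on it.
It is delicate for the Witt vector variants of $F$-splitting that go back to
Yobuko \cite{Yob19}: for example, its local form is false for
quasi-$F$-regularity \cite{Yos25}. Tanaka, Witaszek and Yobuko \cite{TWY}
proved that it does hold along an anti-ample divisor, which is the case arising
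from plt blow-ups. Their theorem concerns the following notion, whose versions
for pairs are recalled in Section \ref{s-prelim}.

\begin{definition}
An integral normal $F$-finite scheme $X$ is \emph{globally
$n$-quasi-$+$-regular} if, for every finite surjective morphism
$f\colon Y\to X$ with $Y$ integral and normal, some $W_n\cO_X$-linear map
completes the diagram
\[
\begin{tikzcd}
W_n\cO_X(K_X) \arrow[r, "f^*"] \arrow[d, two heads]
& f_*W_n\cO_Y(f^*K_X) \arrow[d, dashed] \\
\omega_X \arrow[r, hook] & W_n\omega_X .
\end{tikzcd}
\]
\end{definition}

The purpose of this article is to prove their theorem by a direct argument.

\begin{theorem}[Theorem \ref{t-main}]\label{t-intro}
Let $\pi\colon X\to\Spec R$ be a projective morphism from an integral normal
scheme, with $R=H^0(X,\cO_X)$ as in Setting \ref{s-general}. Let $S$ be a
normal prime divisor, and let $B$ be a $\Q$-divisor with
$S\not\subseteq\Supp B$, $\rdown{B}=0$, and $\{p^iB\}\leq B$ for all $i\geq0$.
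Suppose that
\begin{enumerate}
\item $(X,B)$ is locally quasi-$+$-regular;
\item $A:=-(K_X+S+B)$ is ample;
\item either $-S$ is ample, or $R$ is local and $-S$ is semiample;
\item $(S,B_S)$ is globally quasi-$+$-regular, where
$K_S+B_S=(K_X+S+B)|_S$.
\end{enumerate}
Then $(X,S+B)$ is purely globally quasi-$+$-regular, and $(X,B)$ is globally
quasi-$+$-regular.
\end{theorem}

For local $R$ this gives \cite[Corollary 6.9]{TWY}. For a variety $X$ over a
perfect field which is projective over an affine variety $Z$, the case $B=0$
gives \cite[Theorem 1.9]{TWY}, and the neighbourhood of $\pi(S)$ in that
statement can be taken to be all of $Z$. Both results also assume that
$(X,S+B)$ is $\Q$-factorial and plt, and that all divisorial sheaves on $X$ and
on $S$ are Cohen--Macaulay. These assumptions are not needed here.

Let us outline the proof when $(R,\m)$ is local and $d=\dim X$. Call a
$\Q$-divisor $D$ \emph{$n$-stable} if every class in $H^d_\m(X,W_n\cO_X(D))$
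which dies on a finite cover has zero first component in $H^d_\m(X,\cO_X(D))$.
We prove that the divisors $-p^iA+kS$, for $k\geq0$, are stable by descending
induction on $i$.
\begin{itemize}
\item For $i\gg0$, Fujita vanishing deals with any one cover, with a threshold
depending on the cover. This already shows that the first components in
question are nilpotent under Frobenius. Their order of nilpotence is bounded,
and so it is enough to deal with one fixed power of Frobenius
(Proposition \ref{p-base}).
\item For the inductive step, we take a counterexample and add copies of $S$
until one more copy would kill its first component. The induction hypothesis
then forces a truncation of the class to come from $S$, where (4) applies
(Proposition \ref{p-step}).
\end{itemize}

\subsection{Relation to earlier work}
The proof in \cite{TWY} first establishes inversion of adjunction for uniform
quasi-$F^\infty$-splittings. It then transfers the result through a comparison
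of two kinds of stable sections \cite[Theorem 4.15]{TWY} and an adjoint version
of that comparison. This relies on computing quasi-$+$-stable sections on a
single finite cover \cite[Proposition 4.12 and Section 8]{TWY}, which in turn
uses \cite{BST15}. None of these results is used below. Apart from basic facts
on Witt divisorial sheaves and the different, our inputs are the four standard
results in Theorem \ref{t-inputs}, all of which are also used in \cite{TWY}. We
do not treat the analogues for quasi-$F^e$- and quasi-$F^\infty$-splittings.

Several ideas are borrowed. Descending induction over the divisors $p^iA-kS$
comes from \cite[Section 4]{KTT1} and \cite[Sections 5 and 6]{TWY}. Lemma
\ref{l-one-cover} is argued as in \cite[Lemma 5.12]{TWY}. Lemma
\ref{l-nilpotent} is a case of \cite[Lemma 8.2]{TWY}, reproved here by applying
Gabber's lemma to a graded module. D\'evissage along the Verschiebung, as in
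Lemma \ref{l-V}, is used in the local theory \cite{KTT3,Yos24}. The diagram
chase in Proposition \ref{p-step} is modelled on \cite[Section 7]{BMP}; see
also \cite[Theorem B]{KTY} for a related deformation result. Lemma
\ref{l-restriction} is a variant of \cite[Proposition 3.1]{HW19} and
\cite[Proposition 2.29]{KTT1}. The simplification comes from working throughout
with the kernel of the map to the absolute integral closure, which reduces the
base case and the inductive step to one short argument each.

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}

\begin{setting}\label{s-general}
The ring $R$ is an $F$-finite Noetherian domain of characteristic $p>0$, and
each $W_nR$ is excellent and has a dualising complex. (Domains of finite type
over a perfect field qualify.) The scheme $X$ is integral and normal, and
$\pi\colon X\to\Spec R$ is projective. The dualising sheaves
$\omega_X=\cO_X(K_X)$ and $W_n\omega_X$ are those induced from the base.
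\end{setting}

\begin{enumerate}
\item A \emph{finite cover} is a finite surjective morphism $f\colon Y\to X$
with $Y$ integral and normal. Ample and semiample $\Q$-divisors are understood
to be $\Q$-Cartier.

\item For a $\Q$-divisor $D$, the coherent sheaf $W_n\cO_X(D)$ consists of the
Witt vectors $(a_0,\ldots,a_{n-1})$ with $a_j\in\cO_X(p^jD)$
\cite[Section 3]{Tan22}. There is a Frobenius
$F\colon W_n\cO_X(D)\to F_*W_n\cO_X(pD)$ and an exact sequence
\begin{equation}\label{e-V}
0\to F_*W_{n-1}\cO_X(pD)\xrightarrow{V}W_n\cO_X(D)\to\cO_X(D)\to0,
\end{equation}
and $FV=VF$. The Teichm\"uller lift $[g]$ of a nonzero rational function
identifies $W_n\cO_X(D)$ with $W_n\cO_X(D-\dv g)$. For Cartier $M$, the sheaf
$W_n\cO_X(M)$ is invertible, and tensoring with it replaces $D$ by $D+M$.

\item We set $W_n\cO_X^+(D):=\varinjlim_f f_*W_n\cO_Y(f^*D)$, where $f$ runs
over the finite covers inside a fixed algebraic closure $\overline{K(X)}$.
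These sheaves also satisfy (\ref{e-V}).

\item For a coherent $W_n\cO_X$-module $\cF$, we write
$\cF^\vee:=\cHom_{W_n\cO_X}(\cF,W_n\omega_X)$. In particular,
$\cO_X(D)^\vee=\cO_X(K_X-\rdown{D})$.

\item Let $\m\in\pi(X)$ be a maximal ideal, $X_\m:=X\times_RR_\m$, and
$d:=\dim X_\m$. We write $H^j_\m(X,-)$ for cohomology on $X_\m$ with supports
in the closed fibre. It commutes with filtered colimits and vanishes above the
dimension of the support of the sheaf. Set
\begin{align*}
H_n(D)&:=H^d_\m(X,W_n\cO_X(D)),\\
N_n(D)&:=\Ker\big(H_n(D)\to H^d_\m(X,W_n\cO_X^+(D))\big).
\end{align*}
Thus $N_n(D)$ consists of the classes which die on some finite cover. For a
class $\xi$ of Witt length $n$ and for $l\leq n$, we denote by $\xi_l$ its
truncation to length $l$. The kernels $N_n(D)$ are compatible with truncation
and with $F$.
\end{enumerate}

\subsection{Duality, vanishing, and finiteness}

\begin{theorem}\label{t-inputs}
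The following hold in Setting \ref{s-general}.
\begin{enumerate}
\item \emph{(Grothendieck and local duality, cf.\ \cite[Lemma 2.2]{BMP}.)}
For a coherent $W_n\cO_X$-module $\cF$, the Matlis dual of $H^d_\m(X,\cF)$ is
naturally the completion of $H^0(X,\cF^\vee)$ at $\m$.
\item \emph{(\cite[Corollary 3.7]{BMP}, after \cite{HH92,Bha12}.)}
If $L$ is an ample Cartier divisor, then $H^j_\m(X,\cO_X^+(-L))=0$ for $j<d$.
\item \emph{(Fujita vanishing, \cite[Theorem 1.5]{Kee03}.)}
For a coherent $\cO_X$-module $\cF$ and an ample Cartier divisor $L$, there is
$a_0$ such that $H^1(X,\cF(aL+L'))=0$ for all $a\geq a_0$ and all nef Cartier
divisors $L'$.
\item \emph{(\cite[Lemma 13.1]{Gab04}.)}
Let $\Omega$ be a finitely generated module over a Noetherian
$\mathbb F_p$-algebra $P$. Let $\kappa\colon\Omega\to\Omega$ be additive, with
$\kappa(t^p\sigma)=t\kappa(\sigma)$ for $t\in P$ and $\sigma\in\Omega$. Then
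$\kappa^e(\Omega)$ is independent of $e\gg0$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l-V}
Let $D$ be a $\Q$-divisor with $-D$ ample.
\begin{enumerate}
\item $H^{d-1}_\m(X,W_n\cO_X^+(D))=0$ for every $n$.
\item If $\xi\in N_n(D)$ and $\xi_1=0$, then $\xi=V\eta$ for some
$\eta\in N_{n-1}(pD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extracting roots of local equations gives a finite cover on which $D$ is
Cartier. Theorem \ref{t-inputs}(2) on that cover shows that
$H^{d-1}_\m(X,\cO_X^+(p^jD))=0$ for all $j\geq0$. By (\ref{e-V}) for $\cO_X^+$,
this implies (1), and also that $V$ is injective on
$H^d_\m(X,W_{n-1}\cO_X^+(pD))$. In (2), we can write $\xi=V\eta$ by
(\ref{e-V}), and this injectivity gives $\eta\in N_{n-1}(pD)$.
\end{proof}

\subsection{Quasi-$+$-regularity}

For a finite cover $f\colon Y\to X$, let $Q^f_{D,n}$ be the pushout of
$\cO_X(D)\leftarrow W_n\cO_X(D)\to f_*W_n\cO_Y(f^*D)$, and let
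\[
\Psi^f_{D,n}\colon (Q^f_{D,n})^\vee\to\cO_X(D)^\vee
\]
be the induced map of sheaves.

Now let $S$ be a prime divisor along which $D$ has integer coefficient. The
subsheaf $W_n\cI_S(D)\subseteq W_n\cO_X(D)$ is defined by the conditions
$a_j\in\cO_X(p^jD-S)$. For a prime divisor $S_Y$ on $Y$ lying over $S$, we
define $\Psi^{f,S_Y}_{D,n}$ in the same way from the pushout of
$\cO_X(D-S)\leftarrow W_n\cI_S(D)\to f_*W_n\cI_{S_Y}(f^*D)$.

\begin{definition}[{\cite[Definitions 4.7 and 4.20]{TWY}}]
Let $B$ be a $\Q$-divisor with $\rdown{B}=0$.
\begin{enumerate}
\item $(X,B)$ is \emph{globally $n$-quasi-$+$-regular} if $\Psi^f_{K_X+B,n}$ is
surjective on global sections for every $f$. It is \emph{locally
$n$-quasi-$+$-regular} if this holds for each member of an open cover of $X$.
\item If $S\not\subseteq\Supp B$, then $(X,S+B)$ is \emph{purely globally
$n$-quasi-$+$-regular} if $\Psi^{f,S_Y}_{K_X+S+B,n}$ is surjective on global
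sections for every $f$ and $S_Y$.
\end{enumerate}
We drop $n$ from the name when the condition holds for some $n$.
\end{definition}

In \cite{TWY}, the twist by $K_X$ is placed in the target
$W_n\omega_X(-K_X)$. This gives the same maps, because the $\cHom$ sheaves are
$S_2$ and agree on the regular locus. By truncation, each condition for $n$
implies the one for $n+1$. In particular, a single $n$ serves for all members
of a finite open cover.

Fix an extension $v$ of the valuation $\ord_S$ to $\overline{K(X)}$. It selects
a prime divisor $S_Y$ on every finite cover. All extensions are conjugate, so
every pair $(Y,S_Y)$ arises in this way up to isomorphism. Set
$W_n\cI^+_S(D):=\varinjlim_f f_*W_n\cI_{S_Y}(f^*D)$ and
\[
N^S_n(D):=\Ker\big(H^d_\m(X,W_n\cI_S(D))\to H^d_\m(X,W_n\cI_S^+(D))\big).
\]

\begin{definition}\label{d-stable}
We call $D$ \emph{$n$-stable at $\m$} if $\xi_1=0$ in $H_1(D)$ for all
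$\xi\in N_n(D)$. We call $D$ \emph{purely $n$-stable at $\m$} if $\xi_1=0$ in
$H_1(D-S)$ for all $\xi\in N^S_n(D)$.
\end{definition}

Both properties persist when $n$ increases. There are inclusions
\begin{equation}\label{e-chain}
W_n\cI_S(D)\subseteq W_n\cO_X(D)\subseteq W_n\cI_S(D+S),
\end{equation}
and likewise on every cover, since $f^*S\geq S_Y$. On $X$, the second inclusion
is an equality for $n=1$. Therefore
\begin{equation}\label{e-pure}
D+S\text{ is purely $n$-stable at }\m\ \Longrightarrow\
D\text{ is $n$-stable at }\m.
\end{equation}

\begin{lemma}\label{l-criterion}
The map $H^0(X,\Psi^f_{D,n})$ is surjective at $\m$ if and only if every class
$\xi\in H_n(D)$ which dies on $Y$ satisfies $\xi_1=0$. The same holds for
$\Psi^{f,S_Y}_{D,n}$ and classes in $H^d_\m(X,W_n\cI_S(D))$.
\end{lemma}

\begin{proof}
By Theorem \ref{t-inputs}(1), surjectivity at $\m$ is equivalent to the
injectivity of $H_1(D)\to H^d_\m(X,Q^f_{D,n})$. The functor $H^d_\m(X,-)$ is
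right exact, so it preserves pushouts. Hence the kernel of this map consists of
the $\xi_1$ for which $\xi$ dies on $Y$. The adjoint case is identical.
\end{proof}

Thus $(X,B)$ is globally $n$-quasi-$+$-regular exactly when $K_X+B$ is
$n$-stable at every $\m$. Similarly, $(X,S+B)$ is purely globally
$n$-quasi-$+$-regular exactly when $K_X+S+B$ is purely $n$-stable at every
$\m$.

\begin{lemma}\label{l-twist}
Let $D$ be a $\Q$-divisor with $\{D\}\leq B$.
\begin{enumerate}
\item If $(X,B)$ is globally $n$-quasi-$+$-regular, then $D$ is $n$-stable at
every $\m$.
\item If $(X,B)$ is locally $n$-quasi-$+$-regular, then $\Psi^f_{D,n}$ is a
surjection of sheaves for every $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be an open set over which the section $1$ of $\cO_X(K_X+B)^\vee=\cO_X$
lifts to a map $\alpha\colon Q^f_{K_X+B,n}\to W_n\omega_X$. Let $g\neq0$ be a
section of $\cO_X(K_X-\rdown{D})$ over $U$. Then $D-\dv g\leq K_X+B$ on $U$, so
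multiplication by $[g]$ induces a map $Q^f_{D,n}\to Q^f_{K_X+B,n}$ over $U$.
Its composite with $\alpha$ is a lift of $g$. This proves (2). Taking $U=X$ and
applying Lemma \ref{l-criterion} gives (1).
\end{proof}

\section{Stability of very negative divisors}

The following setting is in force for the rest of the article.

\begin{setting}\label{s-main}
We make the assumptions of Theorem \ref{t-intro}. Fix $n$ and $s$ such that
$(X,B)$ is locally $n$-quasi-$+$-regular and $(S,B_S)$ is globally
$s$-quasi-$+$-regular. Fix $m>0$ such that $mA$ and $-mS$ are Cartier and
globally generated. For integers $i,k\geq0$, set
\[
D_{i,k}:=-p^iA+kS.
\]
Then $D_{0,0}=K_X+S+B$, the divisor $-D_{i,k}$ is ample,
$pD_{i,k}=D_{i+1,pk}$, and $\{D_{i,k}\}=\{p^iB\}\leq B$.
\end{setting}

\begin{lemma}\label{l-one-cover}
For each finite cover $f\colon Y\to X$, there is an integer $i(f)$ with the
following property. For all $i\geq i(f)$, $k\geq0$, and $\m$, every class
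$\xi\in H_n(D_{i,k})$ which dies on $Y$ satisfies $\xi_1=0$.
\end{lemma}

\begin{proof}
Dividing $p^i$ and $k$ by $m$ with remainder, we write $D_{i,k}=E-M$. Here
$M=a(mA)+b(-mS)$ with $a=\rdown{p^i/m}$ and $b\geq0$, and $E$ takes only
finitely many values. We may therefore fix $E$. Since
$\{E\}=\{D_{i,k}\}\leq B$, the map $\Psi^f_{E,n}$ is surjective by Lemma
\ref{l-twist}(2). Its kernel has a finite filtration whose quotients are
coherent $\cO_X$-modules. By Fujita vanishing, the map
\[
\Psi^f_{D_{i,k},n}=\Psi^f_{E,n}\otimes W_n\cO_X(M)
\]
is surjective on global sections for $a\gg0$, uniformly in $b$. Now apply Lemma
\ref{l-criterion}.
\end{proof}

\begin{lemma}\label{l-nilpotent}
There is $e_0>0$ such that, for all $i$, $k$, and $\m$, every class in
$H_1(D_{i,k})$ which is killed by a power of $F$ is killed by $F^{e_0}$.
\end{lemma}

\begin{proof}
We may work on the members of a finite affine open cover of $\Spec R$. Since a
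dualising complex is locally unique up to shift, we may thus assume that
$F^!\omega_R^\bullet\simeq\omega_R^\bullet$, and hence that
$F^!\omega_X\simeq\omega_X$. Set
\[
\Omega:=\bigoplus_{r,k\geq0}\Omega_{r,k},\qquad
\Omega_{r,k}:=H^0\big(X,\cO_X(K_X+\rup{rA-kS})\big).
\]
Choose finitely many generating sections of $\cO_X(mA)$ and of $\cO_X(-mS)$,
and let variables $x_1,\ldots,x_u$ act through them. The sheaf
$\bigoplus_{r,k}\cO_X(K_X+\rup{rA-kS})$ is generated over
$\cO_X[x_1,\ldots,x_u]$ by its summands with $r,k<m$, so it is a coherent sheaf
on $X\times_R\mathbb A^u_R$. This scheme is proper over $\mathbb A^u_R$, and so
$\Omega$ is finitely generated over $P:=R[x_1,\ldots,x_u]$.

Define $\kappa\colon\Omega\to\Omega$ to be the Frobenius trace
$\Omega_{pr,pk}\to\Omega_{r,k}$ in degrees divisible by $p$, and zero in all
other degrees. Then $\kappa(t^p\sigma)=t\kappa(\sigma)$ for $t\in P$. By
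Theorem \ref{t-inputs}(4), there is $e_0>0$ with
$\kappa^e(\Omega)=\kappa^{e_0}(\Omega)$ for all $e\geq e_0$. By duality, the
kernel of $F^e$ on $H_1(D_{i,k})$ is the annihilator of the part of
$\kappa^e(\Omega)$ of degree $(p^i,k)$. It is therefore independent of
$e\geq e_0$.
\end{proof}

\begin{proposition}\label{p-base}
There is $i_0>0$ such that $D_{i,k}$ is $(2n-1)$-stable at every $\m$, for all
$i\geq i_0$ and $k\geq0$.
\end{proposition}

\begin{proof}
First let $D$ be any of the divisors $D_{i,k}$, and let $\xi\in N_l(D)$ with
$l\geq n$. The class $\xi$ dies on some finite cover $f$, and then so does
$F^e\xi_n\in H_n(p^eD)$ for every $e$. For $e\geq i(f)$, Lemma
\ref{l-one-cover} gives $F^e\xi_1=0$. Hence $F^{e_0}\xi_1=0$ by Lemma
\ref{l-nilpotent}, and Lemma \ref{l-V}(2) yields
\[
F^{e_0}\xi=V\eta\qquad\text{with}\qquad\eta\in N_{l-1}(p^{e_0+1}D).
\]

Now take $\xi\in N_{2n-1}(D_{i,k})$ and apply this observation $n$ times, with
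$l=2n-1,\ldots,n$. We find that $F^{ne_0}\xi$ lies in the image of $V^n$, that
is, $F^{ne_0}\xi_n=0$. In other words, $\xi_n$ dies on the fixed finite cover
$F^{ne_0}\colon X\to X$. By Lemma \ref{l-one-cover}, we get $\xi_1=0$ as soon
as $i\geq i(F^{ne_0})$.
\end{proof}

\section{Inversion of adjunction}

\subsection{Restriction to $S$}

Let $D$ be a $\Q$-Cartier $\Q$-divisor with $S\not\subseteq\Supp D$. Locally,
write $cD=\dv g$ with $c>0$ an integer. An element $a\in\overline{K(X)}$ is a
section of $\cO_X^+(D)$ exactly when $a^cg$ is integral over $\cO_X$. This
condition passes to the residue field of $v$, which is an algebraic closure of
$K(S)$. Taking residues componentwise thus gives a commutative square
\[
\begin{tikzcd}
\cC_l:=W_l\cO_X(D)/W_l\cI_S(D) \arrow[r] \arrow[d]
& W_l\cO_S(D|_S) \arrow[d] \\
\cC_l^+:=W_l\cO^+_X(D)/W_l\cI^+_S(D) \arrow[r] & W_l\cO^+_S(D|_S),
\end{tikzcd}
\]
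which is compatible with truncation and has injective horizontal arrows.

\begin{lemma}\label{l-restriction}
If moreover $\{D\}\leq B$, then $\{D|_S\}\leq B_S$, and
$\cC_1\to\cO_S(D|_S)$ is bijective at every codimension one point of $S$.
\end{lemma}

\begin{proof}
Localise at such a point $z$. Then $X$ is a normal surface, and $\cC_1$ is free
of rank one over the discrete valuation ring $\cO_{S,z}$. Set $G:=\rdown{D}$,
and let $u\in\cO_X(G)$ lift a generator of $\cC_1$. Apply
$\Hom(-,\omega_X)$ to
\[
0\to\cO_X(G-S)\to\cO_X(G)\to\cC_1\to0.
\]
A reflexive module on a normal surface is Cohen--Macaulay, so
$\Ext^1(\cO_X(G),\omega_X)=0$. We obtain a surjection
\[
\omega_X(S-G)\to\Ext^1(\cC_1,\omega_X)=\Hom(\cC_1,\omega_S).
\]
It sends $\sigma$ to the map $u\mapsto\Res(u\sigma)$, where
$\Res\colon\omega_X(S)\to\omega_S$ is the Poincar\'e residue. Choose $\sigma$
such that $\Res(u\sigma)$ generates $\omega_S$. The $\Q$-Cartier $\Q$-divisors
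\[
E_1:=\dv u+D\qquad\text{and}\qquad E_2:=\dv\sigma+S+B-D
\]
are effective, since $E_1\geq\{D\}$ and $E_2\geq B-\{D\}$. Their sum
$\dv(u\sigma)+S+B$ does not contain $S$. By the definition of the different
\cite[Section 4.1]{Kol13}, it restricts to $\dv\Res(u\sigma)+B_S=B_S$. Thus
$0\leq E_1|_S\leq B_S$, and as $\rdown{B_S}=0$, we get
\[
0\leq\ord_z(u|_S)+\coeff_z(D|_S)\leq\coeff_z(B_S)<1.
\]
Hence $u|_S$ generates $\cO_S(\rdown{D|_S})$, and the coefficient of
$\{D|_S\}$ at $z$ is at most that of $B_S$.
\end{proof}

\begin{lemma}\label{l-die}
If $\m\in\pi(S)$, then $\varinjlim_kH_1(D+kS)=0$ for every $\Q$-divisor $D$.
\end{lemma}

\begin{proof}
Let $\widehat X:=X\times_R\widehat{R_\m}$. This scheme is normal because $R$ is
excellent, and connected because $H^0(X,\cO_X)=R$. So it is integral. By
Theorem \ref{t-inputs}(1), the Matlis dual of the colimit is
\[
\bigcap_{k\geq0}H^0\big(\widehat X,
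\cO_X(K_X-\rdown{D}-kS)\otimes_R\widehat{R_\m}\big).
\]
An element of this intersection vanishes to infinite order along the preimage
of $S$, which is a nonempty divisor. It is therefore zero.
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{p-step}
Fix a maximal ideal $\m\in\pi(S)$ and integers $i\geq0$ and $h\geq1$. Suppose
that $D_{j,k}$ is $h$-stable at $\m$ for all $j>i$ and $k\geq0$. Then $D_{i,k}$
is purely $(h+s-1)$-stable at $\m$ for all $k\geq0$.
\end{proposition}

\begin{proof}
Set $l:=h+s-1$, and suppose that some $\xi\in N^S_l(D_{i,k})$ has
$\xi_1\neq0$. By Lemma \ref{l-die}, there is a least $k'\geq k$ such that
$\xi_1$ dies in $H_1(D_{i,k'})$. Set $D:=D_{i,k'}$, and use (\ref{e-chain}) to
replace $\xi$ by its image in $N^S_l(D)$. Then $\xi_1$ is nonzero in $H_1(D-S)$
but dies in $H_1(D)$.

\medskip
\noindent\textbf{Step 1.} The truncation $\xi_s$ dies in $H_s(D)$.

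Let $\overline\xi\in N_l(D)$ be the image of $\xi$. Since $\overline\xi_1=0$,
Lemma \ref{l-V}(2) shows that $\overline\xi\in VN_{l-1}(pD)$. Suppose that
$\overline\xi=V^j\eta$ with $\eta\in N_{l-j}(p^jD)$ and $1\leq j<s$. Then
$l-j\geq h$, and $p^jD=D_{i+j,p^jk'}$ is $h$-stable, so $\eta_1=0$. Lemma
\ref{l-V}(2) now gives $\overline\xi\in V^{j+1}N_{l-j-1}(p^{j+1}D)$. Thus
$\overline\xi$ lies in the image of $V^s$, and so $\overline\xi_s=0$.

\medskip
\noindent\textbf{Step 2.} We show that $\xi_1=0$, which is a contradiction.

The coefficient of $D$ along $S$ is an integer. After adding a principal
divisor, we may therefore assume that $S\not\subseteq\Supp D$. Consider the
following commutative diagram with exact rows, whose lower left entry is
$H^{d-1}_\m(X,W_s\cO^+_X(D))=0$ (Lemma \ref{l-V}(1)):
\[
\begin{tikzcd}
& H^{d-1}_\m(X,\cC_s) \arrow[r, "\partial"] \arrow[d]
& H^d_\m(X,W_s\cI_S(D)) \arrow[r] \arrow[d] & H_s(D) \\
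0 \arrow[r] & H^{d-1}_\m(X,\cC_s^+) \arrow[r]
& H^d_\m(X,W_s\cI_S^+(D)).
\end{tikzcd}
\]
By Step 1, $\xi_s=\partial\zeta$ for some $\zeta\in H^{d-1}_\m(X,\cC_s)$. Since
$\xi_s\in N_s^S(D)$, the class $\zeta$ dies in $H^{d-1}_\m(X,\cC^+_s)$. Hence
its restriction
\[
\zeta|_S\in H^{d-1}_\m(S,W_s\cO_S(D|_S))
\]
dies on a finite cover of $S$. Note that $\dim S_\m=d-1$, because $X_\m$ is
catenary and all its closed points have codimension $d$.

By Lemma \ref{l-restriction}, we have $\{D|_S\}\leq B_S$. So $D|_S$ is
$s$-stable at $\m$ by Lemma \ref{l-twist}(1) applied to $(S,B_S)$, and we get
$(\zeta|_S)_1=0$. Again by Lemma \ref{l-restriction}, the cokernel of
$\cC_1\hookrightarrow\cO_S(D|_S)$ is supported in dimension at most $d-3$ on
$X_\m$. Therefore $H^{d-1}_\m(X,\cC_1)\to H^{d-1}_\m(S,\cO_S(D|_S))$ is
injective. It follows that $\zeta_1=0$, and so $\xi_1=\partial\zeta_1=0$.
\end{proof}

\subsection{The main theorem}

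\begin{theorem}\label{t-main}
In Setting \ref{s-main}, take $i_0$ as in Proposition \ref{p-base} and set
\[
h_0:=2n-1+i_0(s-1).
\]
Then $(X,S+B)$ is purely globally $h_0$-quasi-$+$-regular, and $(X,B)$ is
globally $h_0$-quasi-$+$-regular.
\end{theorem}

\begin{proof}
By Lemma \ref{l-criterion} and (\ref{e-pure}), it suffices to show that
$D_{0,0}=K_X+S+B$ is purely $h_0$-stable at every maximal ideal $\m$ of $R$.

Suppose first that $\m\in\pi(S)$, which is automatic when $R$ is local. For
$0\leq i\leq i_0$, set $h_i:=2n-1+(i_0-i)(s-1)$. We prove by descending
induction on $i$ that $D_{j,k}$ is $h_i$-stable at $\m$ for all $j\geq i$ and
$k\geq0$. The case $i=i_0$ is Proposition \ref{p-base}. If the assertion holds
for $i+1$, then every $D_{i,k}$ is purely $h_i$-stable by Proposition
\ref{p-step}. Since $D_{i,k}+S=D_{i,k+1}$, the assertion for $i$ follows from
(\ref{e-pure}). The last step of this induction shows that $D_{0,0}$ is purely
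$h_0$-stable at $\m$.

Suppose now that $\m\notin\pi(S)$, so that $-S$ is ample. The divisor $S$ does
not meet $X_\m$. Hence $\cO_{X_\m}$ is ample, and so $X_\m$ is affine.
Moreover, pure stability at $\m$ is the same as stability. By Lemma
\ref{l-twist}(2), each $\Psi^f_{D_{0,0},n}$ is a surjection of coherent
sheaves, and so it is surjective on sections over $X_\m$. Thus $D_{0,0}$ is
$n$-stable at $\m$ by Lemma \ref{l-criterion}. As $n\leq h_0$, this completes
the proof.
\end{proof}

\begin{thebibliography}{BMP+23}

\bibitem[Bha12]{Bha12}
B.~Bhatt, \emph{Derived splinters in positive characteristic},
Compos. Math. \textbf{148} (2012), 1757--1786.

\bibitem[BMP+23]{BMP}
B.~Bhatt, L.~Ma, Zs.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron, and
J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program
for threefolds in mixed characteristic},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{138} (2023), 69--227.

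\bibitem[BST15]{BST15}
M.~Blickle, K.~Schwede, and K.~Tucker, \emph{$F$-singularities via
alterations}, Amer. J. Math. \textbf{137} (2015), 61--109.

\bibitem[Gab04]{Gab04}
O.~Gabber, \emph{Notes on some $t$-structures}, Geometric aspects of Dwork
theory, Walter de Gruyter, Berlin, 2004, 711--734.

\bibitem[HW19]{HW19}
C.~Hacon and J.~Witaszek, \emph{On the rationality of Kawamata log terminal
singularities in positive characteristic},
Algebr. Geom. \textbf{6} (2019), 516--529.

\bibitem[HH92]{HH92}
M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big
Cohen--Macaulay algebras}, Ann. of Math. (2) \textbf{135} (1992), 53--89.

\bibitem[KTY26]{KTY}
T.~Kawakami, S.~Takagi, and S.~Yoshikawa, \emph{Quasi-$F$-singularities and
singularities in birational geometry}, arXiv:2606.31666.

\bibitem[KTT+22]{KTT1}
T.~Kawakami, T.~Takamatsu, H.~Tanaka, J.~Witaszek, F.~Yobuko, and S.~Yoshikawa,
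\emph{Quasi-$F$-splittings in birational geometry}, arXiv:2208.08016.

\bibitem[KTT+24]{KTT3}
T.~Kawakami, T.~Takamatsu, H.~Tanaka, J.~Witaszek, F.~Yobuko, and S.~Yoshikawa,
\emph{Quasi-$F$-splittings in birational geometry III}, arXiv:2408.01921.

\bibitem[Kee03]{Kee03}
D.~S.~Keeler, \emph{Ample filters of invertible sheaves},
J. Algebra \textbf{259} (2003), 243--283.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Tracts in Mathematics, vol.~200, Cambridge University Press, 2013.

\bibitem[Tan22]{Tan22}
H.~Tanaka, \emph{Vanishing theorems of Kodaira type for Witt canonical
sheaves}, Selecta Math. (N.S.) \textbf{28} (2022).

\bibitem[TWY24]{TWY}
H.~Tanaka, J.~Witaszek, and F.~Yobuko, \emph{Quasi-$F^e$-splittings and
quasi-$F$-regularity}, arXiv:2404.06788. Numbering follows the revised version.

\bibitem[Yob19]{Yob19}
F.~Yobuko, \emph{Quasi-Frobenius splitting and lifting of Calabi--Yau varieties
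in characteristic $p$}, Math. Z. \textbf{292} (2019), 307--316.

\bibitem[Yos24]{Yos24}
S.~Yoshikawa, \emph{Tight closure of ideals on Witt rings}, arXiv:2409.06459.

\bibitem[Yos25]{Yos25}
S.~Yoshikawa, \emph{Fedder-type criterion for quasi-$F^e$-splitting and
quasi-$F$-regularity}, arXiv:2505.09015.

\end{thebibliography}

\end{document}
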